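\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gH}{\mathfrak H}
\newcommand{\Xdeg}{X^{\mathrm{deg}}(t)}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\biZar}{\mathrm{biZar}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
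\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Finiteness outside the degeneracy locus]{A short proof of finiteness
outside the degeneracy locus in abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barroero, Capuano, Ge and Tropeano showed that a subvariety of an abelian
scheme over a number field, once its $t$-degeneracy locus is removed, has
only finitely many points on flat subgroup schemes of relative dimension
less than $t$. We give a short proof of this theorem. A subgroup relation is
replaced by an orthogonal projector, and multiples of the projector are
rounded to endomorphisms. Coarse rounding bounds the height of the point, so
Ge's bounded height theorem need not be assumed. Fine rounding gives a single
small endomorphism that kills the point. The Pila--Wilkie theorem, applied to
integer points on compact sets, then bounds its degree.
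\end{abstract}

\maketitle

\section{Introduction}

A variety should rarely meet special subvarieties whose codimension exceeds
its dimension. This principle, which goes back to Bombieri--Masser--Zannier
\cite{BMZ}, Zilber \cite{Zil} and Pink \cite{Pink}, is known as the
Zilber--Pink conjecture. For an abelian scheme $\pi:\cA\to S$ it reads as
follows \cite[Conj.~6.1]{Pink}.

\begin{conj}[Pink]\label{conj}
Suppose that a subvariety $X\subseteq\cA$ lies in no proper closed subgroup
scheme. Then the points of $X$ that belong to an algebraic subgroup of
codimension greater than $\dim X$ in their fiber are not Zariski dense
in $X$.
\end{conj}

For torsion points this was studied by Masser and Zannier (see for instance
\cite{MZ}) and settled by Gao and Habegger \cite{GH}. Subgroups of positive
dimension were treated by Habegger and Pila \cite{HP} for curves and for
nondegenerate subvarieties of a fixed abelian variety. Barroero and Capuano
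\cite{BC} treated curves and flat subgroup schemes in a family. Very
recently, proofs of the Zilber--Pink conjecture for all mixed Shimura
varieties, which implies Conjecture~\ref{conj}, were announced by Alp\"oge
and by OpenAI. We know these only from the account in \cite{DO}, and we use
neither.

Let $\cA_{<t}$ be the union of the flat subgroup schemes of $\cA$ of relative
dimension less than $t$. For a subvariety $Y\subseteq\cA$, let $r(Y)$ be the
relative dimension of its weakly special closure (see \S\ref{ss:deg}). Its
\emph{vertical defect} is $\delta_v(Y):=r(Y)-\dim Y$. Gao's
\emph{$t$-degeneracy locus} $\Xdeg$ is the union of the complex subvarieties
$Y\subseteq X$ with $\dim Y>0$ and $\delta_v(Y)<t$. Our purpose is to give a
short proof of the following theorem of Barroero, Capuano, Ge and Tropeano.

\begin{theorem}[{\cite[Thm.~1.2]{BCGT}}]\label{thm:main}
Let $\cA\to S$ be an abelian scheme over a normal quasi-projective variety
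and $X\subseteq\cA$ a closed subvariety of positive dimension, all defined
over a number field. Then
\[
\bigl(X\setminus\Xdeg\bigr)\cap\cA_{<t}
\]
is a finite set for each integer $t>0$. Consequently $X\cap\cA_{<t}$ is not
Zariski dense in $X$ unless $\Xdeg=X$.
\end{theorem}

\subsection{The inputs}
Besides standard facts on abelian schemes, heights and o-minimality, we rely
on the following.
\begin{itemize}
\item Gao's mixed Ax--Schanuel theorem and two accompanying geometric facts
(Theorems~\ref{thm:AS} and~\ref{thm:Gao}).
\item The Pila--Wilkie theorem (Theorem~\ref{thm:PW}).
\item The bounds of Gaudron and R\'emond for torsion points and small points
(Theorem~\ref{thm:GR}).
\end{itemize}
All three are also used in \cite{BCGT}, the second in a stronger form. That
paper has a fourth main input, the bounded height theorem of Ge \cite{Ge},
whose proof rests on the Yuan--Zhang theory of adelic line bundles. We do not
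assume it. The height bound is proved in \S\ref{ss:height} from Siu's bigness
criterion on a projective variety. A reader who grants Ge's theorem can skip
that subsection.

\subsection{Outline of the proof}
We use the strategy of Pila and Zannier \cite{PZ}. One reduces at once to the
case where $X$ is smooth and affine and $\Xdeg$ is empty. Let $\Sigma$ be the
set of algebraic points of $X$ killed by an endomorphism $\phi$ of $\cA/S$
whose kernel has relative dimension less than $t$. There are three estimates.
\begin{enumerate}
\item A compact subset of $X(\CC)$ contains $\ll(1+\|\phi\|)^\varepsilon$
points of the kernel of such a $\phi$ (Proposition~\ref{prop:count}).
\item The points of $\Sigma$ in a suitable dense open subset of $X$ have
bounded height (Proposition~\ref{prop:height}).
\item A point of $\Sigma$ of bounded height and degree $D$ is killed by such
a $\phi$ with $\|\phi\|\ll D^\kappa$ (Proposition~\ref{prop:LGO}).
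\end{enumerate}
Half of the conjugates of a point of bounded height lie in a fixed compact
set. Hence $D\ll D^{\kappa\varepsilon}$, and Northcott's theorem applies.

\subsection{Relation to earlier arguments}
In \cite{BCGT} the complexity of a point $x$ is the degree of the subgroup
cut out by \emph{all} endomorphisms of $\cA/S$ that kill $x$. Bounding it
takes geometry of numbers on the lattice of relations, a formula for the
degree of a kernel, and B\'ezout's theorem \cite[\S\S2, 5]{BCGT}. A covering
radius estimate then turns the degree back into the height of a rational
point \cite[\S3.4]{BCGT}.

The main simplification here is that this subgroup never has to be
considered. \emph{One} relation $\phi$ of large rank is enough, and
Dirichlet's theorem provides it. Applying $\phi$ to the Betti coordinates of
$x$ gives an integer vector of size $\ll\|\phi\|$, and these vectors lie on a
set that contains no semialgebraic curve. So the original Pila--Wilkie
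theorem replaces its semi-rational refinement. As we count only on compact
sets, we also need neither the Peterzil--Starchenko definability theorem nor
a reduction to bases contained in the moduli space. We do not recover the
explicit degree bound \cite[Thm.~5.8]{BCGT}, which has independent interest.

Several devices are borrowed. Normalizing homomorphisms to lie in a compact
set and approximating them is an idea found in Habegger \cite{Hab} and Viada
\cite[\S12]{Via}, who uses Dirichlet's theorem for it; Ge \cite{Ge} carries
it over to families. Siu's criterion is applied to graphs in \cite{Hab} and
\cite{DGH}. Lower bounds for heights are used to produce small relations in
\cite[\S9]{HP}. Confining conjugates to a compact set is a device of Masser
and Zannier \cite{MZ}. Finally, Lemma~\ref{lem:finite} is a version of
\cite[Prop.~4.3]{BCGT} for real endomorphisms and rests on the same dimension
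count; see also \cite[\S6]{GH}. Here it serves for both (1) and (2).

Sections~\ref{sec:end} and~\ref{sec:ab} set up projectors and Betti
coordinates. Estimate (1) is proved in Section~\ref{sec:count}, estimates (2)
and (3) in Section~\ref{sec:heights}, and the theorem in
Section~\ref{sec:proof}.

\subsection*{Notation and conventions}
\begin{enumerate}
\item We regard $\Qbar$ as a subfield of $\CC$. Varieties are geometrically
irreducible, and subvarieties are locally closed. The integer $t>0$ is fixed,
and $g$ is the relative dimension of $\cA/S$.
\item \emph{Definable} means definable in the o-minimal structure
$\RR_{\mathrm{an}}$. An \emph{arc} is a nonconstant real-analytic map on
$(0,1)$. Every infinite definable set contains an arc, and the finite members
of a definable family have bounded cardinality \cite{vdDM}.
\item Constants implied by $\ll$ may depend on the fixed data, but never on
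a varying point or endomorphism.
\end{enumerate}

\section{Endomorphisms and projectors}\label{sec:end}

In this section we pass from subgroup schemes to a compact set of projectors.
Let $S$ be a normal quasi-projective variety over $\Qbar$. The ring
$\Gamma:=\End(\cA/S)$ is free of finite rank over $\ZZ$ and does not grow on
extending scalars to $\CC$. The algebra $\Gamma_\RR:=\Gamma\otimes\RR$ acts
faithfully and $\CC$-linearly on $\Lie\cA_s=H_1(\cA_s,\RR)$ for each
$s\in S(\CC)$. These real vector spaces form a local system, so
\[
k(\phi):=\dim_\CC\ker(\phi\mid\Lie\cA_s)\qquad(\phi\in\Gamma_\RR)
\]
does not depend on $s$. For $\phi\in\Gamma$ it is the relative dimension of
$\ker\phi$.

\begin{lemma}\label{lem:flat}
Every point of $\cA_{<t}$ is killed by some $\phi\in\Gamma$ with $k(\phi)<t$.
\end{lemma}

\begin{proof}
Let $\cH\subseteq\cA$ be a flat subgroup scheme, and let $H\subseteq A$ be
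the generic fibers. By Poincar\'e reducibility there is a homomorphism
$A/H\to A$ with finite kernel. As $S$ is normal, the composite
$A\to A/H\to A$ extends to some $\phi\in\Gamma$ \cite[Prop.~I.2.7]{FC}, and
$k(\phi)=\dim H$. By flatness $H$ is dense in $\cH$, so $\phi$ kills $\cH$.
\end{proof}

Now suppose that $\cA/S$ is polarized, and fix $s_0\in S(\CC)$. The
polarization makes $\Lie\cA_{s_0}$ a Hermitian space. The adjoint
$\phi\mapsto\phi^\dagger$ is the Rosati involution, so it preserves
$\Gamma_\RR$. We give $\Gamma_\RR$ the operator norm and put
\[
\cP:=\{e\in\Gamma_\RR:\ e^2=e=e^\dagger,\ k(e)\le t-1\}.
\]
This set is compact, since an orthogonal projector satisfies $\|e\|\le1$ and
$k(e)=g-\operatorname{tr}e$.

\begin{lemma}\label{lem:proj}
If $x\in\cA_s(\Qbar)$ is killed by some $\phi\in\Gamma$ with $k(\phi)<t$,
then there is $e\in\cP$ with $ex=0$ in $\cA_s(\Qbar)\otimes\RR$.
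\end{lemma}

\begin{proof}
The operator $\phi^\dagger\phi$ is self-adjoint and has the same kernel as
$\phi$. Choose $f\in\RR[T]$ with $f(0)=0$ that takes the value $1$ at its
nonzero eigenvalues. Then $e:=f(\phi^\dagger\phi)$ is an orthogonal projector
with $k(e)=k(\phi)$, and $e\in\Gamma_\RR\,\phi$.
\end{proof}

\section{Geometry of abelian schemes}\label{sec:ab}

Here we state the results of Gao that we need and introduce Betti
coordinates.

\subsection{Mixed Ax--Schanuel}\label{ss:AS}
Let $\pi_g:\gA_g\to\mathbf A_g$ be the universal complex abelian variety with
a polarization of type $E=\operatorname{diag}(d_1,\dots,d_g)$ and a
sufficiently fine level structure. It has a uniformization
$u:\CC^g\times\gH_g\to\gA_g$, where $\gH_g$ is the Siegel upper half space.
The fiber corresponding to $\tau\in\gH_g$ is $\CC^g/\Pi\ZZ^{2g}$, with
$\Pi=(E\ \ \tau)$.

An irreducible analytic subset of $\CC^g\times\gH_g$ or of $\gH_g$ is
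\emph{algebraic} if it is a component of the zero set of a family of
polynomials. A closed subvariety of $\gA_g$ or of $\mathbf A_g$ is
\emph{bi-algebraic} if the components of its preimage are algebraic. The
superscripts $\Zar$ and $\biZar$ denote algebraic and bi-algebraic closures.

\begin{theorem}[{\cite[Thm.~3.5]{GaoAS}}]\label{thm:AS}
Every irreducible complex analytic subset $Z\subseteq\CC^g\times\gH_g$
satisfies
\[
\dim Z^{\Zar}+\dim u(Z)^{\Zar}\ge\dim Z+\dim u(Z)^{\biZar}.
\]
\end{theorem}

\subsection{The vertical defect and the degeneracy locus}\label{ss:deg}
Let $Y$ be a subvariety of a complex abelian scheme $\cA/S$, and let $F$ be
an algebraically closed field containing $\CC(Y)$. The generic point of $Y$
gives an $F$-point $y$ of the abelian variety
$A:=\cA\times_S\operatorname{Spec}F$. Call $\xi\in A(F)$ \emph{constant} if,
up to torsion, it is the image of a point of $A_0(\CC)$ under a homomorphism
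$A_{0,F}\to A$, for some complex abelian variety $A_0$. Then $r(Y)$ is the
least dimension of an abelian subvariety $B\subseteq A$ such that
$y\in B+\xi$ for a constant point $\xi$. For this $B$, the closure of the
image of $B+\xi$ in $\cA$ is the \emph{weakly special closure} of $Y$.

Abelian subvarieties, torsion points and homomorphisms do not change under
extensions of algebraically closed fields. So $r(Y)$ is independent of $F$
and may be computed on the geometric generic fiber over $\pi(Y)$, as in
\cite{GaoB,BCGT}. It also follows that
\begin{equation}\label{eq:bc}
r(Y')=r\bigl(f(Y')^{\Zar}\bigr)
\end{equation}
for every base change $f:\cA\times_SS'\to\cA$ and every subvariety $Y'$ of
its source.

\begin{theorem}[{\cite[Thm.~1.8 and Cor.~5.4]{GaoB}}]\label{thm:Gao}
\leavevmode
\begin{enumerate}
\item For a closed subvariety $X$ of a complex abelian scheme, $\Xdeg$ is
Zariski closed.
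\item For a closed subvariety $W\subseteq\gA_g$, one has
$\dim W^{\biZar}=r(W)+\dim\pi_g(W)^{\biZar}$.
\end{enumerate}
\end{theorem}

If $\cA/S$ and $X$ are defined over $\Qbar$, then so is $\Xdeg$, because its
definition is invariant under $\operatorname{Aut}(\CC/\Qbar)$.

The complex-valued real-analytic functions on $(0,1)$ form an integral
domain. So the coordinates of an arc generate a field over $\CC$, whose
transcendence degree is the dimension of the Zariski closure of the arc.

\begin{lemma}\label{lem:AS}
Let $(z,\tau)$ be an arc in $\CC^g\times\gH_g$, and let $W$ be the Zariski
closure of its image in $\gA_g$. Then
$\delta_v(W)<\trdeg_{\CC(\tau)}\CC(z,\tau)$.
\end{lemma}

\begin{proof}
Let $Z$ be the smallest closed complex analytic subset containing the arc. It
has positive dimension, and it is irreducible by the identity theorem. By
minimality, $\dim Z^{\Zar}=\trdeg_\CC\CC(z,\tau)$ and $u(Z)^{\Zar}=W$.
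Theorems~\ref{thm:AS} and~\ref{thm:Gao}(2) give
\[
\trdeg_\CC\CC(z,\tau)+\dim W\ge1+r(W)+\dim\pi_g(W)^{\biZar}.
\]
The last term is at least $\trdeg_\CC\CC(\tau)$, since $\tau$ takes values in
a component of the preimage of $\pi_g(W)^{\biZar}$, and that component is
algebraic.
\end{proof}

\subsection{Betti coordinates}\label{ss:Betti}
From here to the end of Section~\ref{sec:heights} we assume the following.
\begin{itemize}
\item[(N)] The base $S$ is smooth and quasi-projective, $\cA/S$ has a
polarization and a level structure as in \S\ref{ss:AS}, and $X\subseteq\cA$
is a smooth affine subvariety of dimension $d\ge1$ with $\Xdeg=\emptyset$.
All are defined over $\Qbar$.
\end{itemize}
Thus $\cA_\CC$ is a base change of $\gA_g$. Let $\iota:\cA_\CC\to\gA_g$ be
the projection, and put
\[
\Sigma:=\{x\in X(\Qbar):\ \phi(x)=0\text{ for some }\phi\in\Gamma
\text{ with }k(\phi)<t\}.
\]

Over a simply connected open set $\Delta\subseteq S(\CC)$, the map to
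$\mathbf A_g$ lifts to $\tau:\Delta\to\gH_g$. Real coordinates with respect
to the columns of $\Pi$ define the real-analytic \emph{Betti map}
$b:\pi^{-1}(\Delta)\to\RR^{2g}/\ZZ^{2g}$. In these coordinates
$\phi\in\Gamma_\RR$ acts on $\Lie\cA_s$ by a real matrix $R_\phi$, which is
linear in $\phi$ and independent of $s\in\Delta$. For $\phi\in\Gamma$ this
matrix is integral, and
\begin{equation}\label{eq:equiv}
b\circ\phi=R_\phi\,b.
\end{equation}
A \emph{chart} is a closed coordinate ball $V\subseteq X(\CC)$ lying over
such a $\Delta$, together with a real-analytic lift $\tilde b$ of $b$ to
$\RR^{2g}$, defined near $V$. The map $\tilde b|_V$ is definable, and
$\iota=u(\Pi\tilde b,\tau)$ on $V$. The interiors of the charts cover
$X(\CC)$.

\section{Point counting in kernels}\label{sec:count}

In this section we bound the number of points of $X\cap\ker\phi$ in a compact
set. We need only the following special case of the counting theorem.

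\begin{theorem}[{Pila--Wilkie \cite[Thm.~1.9]{PW}}]\label{thm:PW}
Given a definable family of subsets of $\RR^n$ and $\varepsilon>0$, there is
$c>0$ with the following property. If a member of the family contains no
semialgebraic set of dimension one, then for each $T\ge1$ it contains at most
$cT^\varepsilon$ points of $\ZZ^n\cap[-T,T]^n$.
\end{theorem}

\subsection{Betti relations have finitely many solutions}
The emptiness of $\Xdeg$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:finite}
Let $V$ be a chart, let $\phi\in\Gamma_\RR$, and let $C\subseteq\RR^{2g}$ be
a semialgebraic set with $k(\phi)+\dim C\le t$. Then only finitely many
$x\in V$ satisfy $R_\phi\tilde b(x)\in C$.
\end{lemma}

\begin{proof}
Otherwise this definable set contains an arc. Regard $\tau$,
$z:=\Pi\tilde b$ and $w:=R_\phi\tilde b$ as functions on the arc. Since $w$
takes values in $C$, we have $\trdeg_\CC\CC(w)\le\dim C$.

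Let $M$ be the complex matrix of $\phi$ on $\Lie\cA_s=\CC^g$, again viewed as
a function on the arc. It has rank $g-k(\phi)$ at every point, and
$M\Pi=\Pi R_\phi$. The first $g$ columns of this identity show that $M$ has
entries in $\CC[\tau]$. Applying the identity to $\tilde b$ gives
\[
Mz=\Pi w.
\]
This is a linear system for $z$ of rank $g-k(\phi)$ over the field
$\CC(\tau,w)$. Hence
\[
\trdeg_{\CC(\tau)}\CC(z,\tau)\le k(\phi)+\dim C\le t.
\]

Let $Y\subseteq X_\CC$ be the Zariski closure of the arc. It is irreducible
and of positive dimension. Put $W:=\iota(Y)^{\Zar}$, so that $r(Y)=r(W)$ by
\eqref{eq:bc}. If $W$ is a point, then $r(Y)=0$ and $\delta_v(Y)<0$.
Otherwise $(z,\tau)$ is nonconstant, and Lemma~\ref{lem:AS} gives
$\delta_v(Y)\le\delta_v(W)<t$. In both cases $Y\subseteq\Xdeg$, which
contradicts (N).
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:count}
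Fix a compact set $\Omega\subseteq X(\CC)$ and $\varepsilon>0$. For all
$\phi\in\Gamma$ with $k(\phi)<t$,
\[
\#(\Omega\cap\ker\phi)\ll(1+\|\phi\|)^\varepsilon.
\]
\end{prop}

\begin{proof}
Finitely many charts cover $\Omega$, so we may replace $\Omega$ by a chart
$V$. The maps $R\tilde b:V\to\RR^{2g}$, for $R\in\Mat_{2g}(\RR)$, form a
definable family. By Lemma~\ref{lem:finite} with $C$ a point, the fibers of
$R_\phi\tilde b$ are finite, so their cardinality is bounded independently of
$\phi$. By the same lemma with $\dim C=1$, the image $R_\phi\tilde b(V)$
contains no semialgebraic set of dimension one. If $x\in V\cap\ker\phi$, then
$R_\phi\tilde b(x)$ is an integer vector by \eqref{eq:equiv}, and its size is
$\ll\|\phi\|$. Now apply Theorem~\ref{thm:PW} to the family of images
$R\tilde b(V)$.
\end{proof}

\section{Heights and large Galois orbits}\label{sec:heights}

Both arithmetic estimates come from approximating a multiple $qe$ of a
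projector by an element of $\Gamma$. A bounded error gives the height bound,
and a small error gives an exact relation.

\subsection{Heights and endomorphisms}
Embed $\cA$ in $\PP^N$ by a symmetric very ample line bundle, embed $S$ in a
projective space, and embed $X$ as a closed subvariety of an affine space.
Fix a number field $K$ over which these data and all elements of $\Gamma$ are
defined. Let $h$ and $h_S$ be $1$ plus the absolute logarithmic Weil heights
on $\cA$ and $S$. Let $\hat h$ be the fiberwise N\'eron--Tate height; its
square root extends to a norm on each $\cA_s(\Qbar)\otimes\RR$.

A fixed morphism of quasi-projective varieties increases heights at most
linearly, so $h_S\circ\pi\ll h$. Moreover $|h-\hat h|\ll h_S\circ\pi$ by the
Silverman--Tate estimate \cite[Thm.~A]{Sil}, \cite[Thm.~A.1]{DGH}. It follows
that, for all $x\in\cA(\Qbar)$,
\begin{align}
h(\psi x)&\ll\hat h(\psi x)+h(x)&&(\psi\in\Gamma),\label{eq:h1}\\
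\hat h(\psi x)&\ll\|\psi\|^2h(x)&&(\psi\in\Gamma_\RR).\label{eq:h2}
\end{align}
For \eqref{eq:h2}, note that $\hat h(\gamma x)\ll h(\gamma x)\ll h(x)$ for
$\gamma$ in a fixed basis of $\Gamma$, and use the triangle inequality. In
particular, if $e\in\cP$ and $ex=0$, then
\begin{equation}\label{eq:round}
\hat h(\psi x)=\hat h\bigl((\psi-qe)x\bigr)\ll\|\psi-qe\|^2\,h(x)
\qquad(\psi\in\Gamma,\ q\in\ZZ).
\end{equation}

\subsection{Bounded height}\label{ss:height}
We use Siu's criterion \cite[Thm.~2.2.15]{Laz}: if $L$ and $L'$ are nef line
bundles on a projective variety of dimension $d$ and
$(L^d)>d\,(L^{d-1}\cdot L')$, then $L-L'$ is big.

\begin{prop}\label{prop:height}
There is a dense Zariski open set $U\subseteq X$ such that $h$ is bounded on
$\Sigma\cap U$.
\end{prop}

\begin{proof}
Fix $\rho$ such that every element of $\Gamma_\RR$ is within distance $\rho$
of $\Gamma$. For an integer $q\ge1$, consider the finite set
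\[
\Gamma_q:=\{\psi\in\Gamma:\ \|\psi-qe\|\le\rho\text{ for some }e\in\cP\}.
\]
Implied constants below do not depend on $q$. By Lemma~\ref{lem:proj},
\eqref{eq:round} and \eqref{eq:h1}, there is an integer $c_1\ge1$,
independent of $q$, such that
\begin{equation}\label{eq:small}
\text{each $x\in\Sigma$ satisfies $h(\psi x)\le c_1h(x)$ for some
$\psi\in\Gamma_q$.}
\end{equation}

For $\psi\in\Gamma_q$, let $X_\psi\subseteq\PP^N\times\PP^N$ be the closure
of the graph of $\psi|_X$. It contains $X$ as a dense open subset. Let
$L_1,L_2$ be the pullbacks of $\mathcal O(1)$ from the two factors. Their
heights at $x\in X(\Qbar)$ are $h(x)$ and $h(\psi x)$, up to bounded
functions. Put $a_i:=(L_2^i\cdot L_1^{d-i})$. We claim that for large $q$ and
all $\psi\in\Gamma_q$,
\begin{equation}\label{eq:int}
a_{d-1}\ll q^{2d-2}\qquad\text{and}\qquad a_d\gg q^{2d}.
\end{equation}

\emph{The upper bound.} By \eqref{eq:h1} and \eqref{eq:h2}, there is a
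positive integer $n\ll q^2$ with $h(\psi x)\le n\,h(x)$ on $X(\Qbar)$. So the
height attached to $L_2-nL_1$ is bounded above on $X(\Qbar)$. This bundle
therefore has degree at most $0$ on every closed curve in $X_\psi$ that meets
$X$, since an ample height on a curve is unbounded. As $L_1$ and $L_2$ are
base point free, general members of their linear systems represent
$L_2^i\cdot L_1^{d-1-i}$ by an effective $1$-cycle with no component in
$X_\psi\setminus X$. Hence $a_{i+1}\le na_i$ for $0\le i<d$. Finally, $a_0$
is the degree of the closure of $X$ in $\PP^N$, which does not depend
on $\psi$.

\emph{The lower bound.} Measure tangent vectors by the Fubini--Study form
$\omega$ on $\PP^N$, and fix a chart $V$. For $e\in\cP$, the map
$R_e\tilde b$ has finite fibers by Lemma~\ref{lem:finite}. By the constant
rank theorem it is an immersion at some interior point of $V$. Thus
\begin{equation}\label{eq:imm}
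|R_e\,\dd b(v)|\ge c_2|v|
\end{equation}
for some $c_2>0$ and all real tangent vectors $v$ to some nonempty open set
$O\subseteq V$. After decreasing $c_2$, this persists for all nearby $e$. As
$\cP$ is compact, one constant $c_2$ and finitely many sets $O$ suffice for
all $e\in\cP$.

Let $\|\psi-qe\|\le\rho$, and let $v$ be tangent to the set $O$ attached to
$e$. The differential $\dd b$ is bounded on the compact set
$\pi^{-1}(\pi(V))$. So for large $q$, \eqref{eq:equiv} and \eqref{eq:imm}
give
\[
|\dd\psi(v)|\gg|R_\psi\,\dd b(v)|
\ge q\,|R_e\,\dd b(v)|-|R_{\psi-qe}\,\dd b(v)|\gg q\,|v|.
\]
That is, $\psi^*\omega\gg q^2\omega$ on $O$. Since $\psi^*\omega$ is
semipositive everywhere,
\[
a_d=\int_{X(\CC)}(\psi^*\omega)^d\gg q^{2d}\int_O\omega^d\gg q^{2d}.
\]

\emph{Conclusion.} By \eqref{eq:int} we can fix $q$ such that
$a_d>d(c_1+1)a_{d-1}$ for all $\psi\in\Gamma_q$. By Siu's criterion, a
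positive multiple of $L_2-(c_1+1)L_1$ has a nonzero section on $X_\psi$. The
corresponding height is bounded below away from the zeros of that section.
Since $\Gamma_q$ is finite, there are a dense open set $U\subseteq X$ and a
constant $c_3$ with
\[
h(\psi x)\ge(c_1+1)h(x)-c_3\qquad(x\in U(\Qbar),\ \psi\in\Gamma_q).
\]
Comparing this with \eqref{eq:small} gives $h\le c_3$ on $\Sigma\cap U$.
\end{proof}

\begin{remark}
This proof uses Lemma~\ref{lem:finite} only when $C$ is a point. It therefore
works for $k(\phi)\le t$, which is the range of Ge's theorem. The strict
inequality $k(\phi)<t$ is needed only in Proposition~\ref{prop:count}.
\end{remark}

\subsection{Large Galois orbits}
Estimates of the following kind originate with Masser \cite{Mas}. We state a
weak form of the explicit bounds of Gaudron and R\'emond.

\begin{theorem}[{\cite[Thms.~1.2 and~1.3]{GR}}]\label{thm:GR}
Let $A$ be an abelian variety over a number field $F$, with stable Faltings
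height $h_{\mathrm{Fal}}(A)$ and a symmetric ample line bundle $L$. There are
$c,\nu\ge1$, depending only on $\dim A$ and $\deg_LA$, such that
\[
T:=c\bigl([F:\QQ]\max\{1,h_{\mathrm{Fal}}(A)\}\bigr)^\nu
\]
has the following property: every $P\in A(F)$ with $\hat h_L(P)<1/T$ is a
torsion point of order at most $T$.
\end{theorem}

\begin{prop}\label{prop:LGO}
Fix $H\ge1$. There is $\kappa>0$ such that every $x\in\Sigma$ with
$h(x)\le H$ is killed by some $\phi\in\Gamma$ with
\[
k(\phi)<t\qquad\text{and}\qquad\|\phi\|\ll[K(x):K]^\kappa.
\]
\end{prop}

\begin{proof}
Put $s:=\pi(x)$. Then $h_S(s)$ is bounded, so $h_{\mathrm{Fal}}(\cA_s)$ is
bounded above (\cite[\S3]{Fal}; see also \cite[\S4]{GH}). Thus
Theorem~\ref{thm:GR} applies to $\cA_s$ over $K(x)$ with
$T\ll[K(x):K]^\nu$.

Take $e\in\cP$ with $ex=0$, by Lemma~\ref{lem:proj}. Let $m$ be the rank of
$\Gamma$, and put $\delta:=c_4T^{-1/2}$ for a constant $0<c_4<1$. Apply
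Dirichlet's theorem on simultaneous approximation to the coordinates of $e$
in a fixed basis of $\Gamma$. It gives $q\in\ZZ$ and $\psi\in\Gamma$ with
\[
1\le q\ll\delta^{-m},\qquad\|\psi-qe\|\le\delta.
\]
For $v$ in the image of $e$ we have $|\psi v|\ge(q-\delta)|v|$. So $\psi$ is
injective on that image, and $k(\psi)\le k(e)<t$.

By \eqref{eq:round}, $\hat h(\psi x)\ll\delta^2H$. We fix $c_4$, independently
of $x$, so small that this forces $\hat h(\psi x)<1/T$. Then the point
$\psi x\in\cA_s(K(x))$ is torsion, of order $n\le T$. The endomorphism
$\phi:=n\psi$ kills $x$, has $k(\phi)<t$, and satisfies
$\|\phi\|\le T(q+1)\ll T^{1+m/2}$.
\end{proof}

\section{Finiteness outside the degeneracy locus}\label{sec:proof}

In this section we deduce Theorem~\ref{thm:main} from the following
statement, which we then prove.

\begin{prop}\label{prop:main}
Under hypothesis \textup{(N)}, the set $\Sigma$ is not Zariski dense in $X$.
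\end{prop}

\subsection{Reduction to hypothesis (N)}
In the setting of Theorem~\ref{thm:main}, put
$\Xi:=(X\setminus\Xdeg)\cap\cA_{<t}$. By Lemma~\ref{lem:flat}, each
$x\in\Xi$ lies in $X\cap\ker\phi$ for some $\phi\in\Gamma$ with $k(\phi)<t$.
A component $Y$ of this intersection has $r(Y)\le k(\phi)$, so it lies in
$\Xdeg$ if its dimension is positive. Hence $x$ is an isolated point of the
intersection, and in particular it is algebraic.

Suppose that $\Xi$ is infinite. Its Zariski closure then has a component
$X_1$ of positive dimension. This component is defined over $\Qbar$, and
$\Xi\cap X_1$ is dense in it. By Theorem~\ref{thm:Gao}(1), the set
$X_1\setminus\Xdeg$ is dense and open in $X_1$.

Choose a connected finite \'etale cover $S'$ of a smooth dense open subset of
$\pi(X_1)$ such that $\cA':=\cA\times_SS'$ has a polarization and a level
structure. In the preimage of $X_1\setminus\Xdeg$ in $\cA'$, choose a
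nonempty open subset $X'$ that is irreducible, smooth and affine. The map
$X'\to X_1$ is \'etale. By \eqref{eq:bc} it preserves the vertical defect of
subvarieties, so $X'\subseteq\cA'$ satisfies (N). The preimage of $\Xi$ is
dense in $X'$, and endomorphisms of $\cA$ pull back to endomorphisms of
$\cA'$ with the same value of $k$. This contradicts
Proposition~\ref{prop:main}.

So $\Xi$ is finite. The last assertion of Theorem~\ref{thm:main} follows,
because $\Xdeg$ is closed and $\dim X>0$.\qed

\subsection{Proof of Proposition~\ref{prop:main}}
Take $U$ from Proposition~\ref{prop:height}. It suffices to show that
$\Sigma\cap U$ is finite. Let $x\in\Sigma\cap U$ and $D:=[K(x):K]$. Since
$h(x)$ is bounded, so is the Weil height of $x$ in the affine embedding of
$X$. Write $|\cdot|$ for the maximum norm on that affine space. By the
definition of the Weil height, there is $c_5>0$, independent of $x$, with
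\[
\sum_{y}\log\max\{1,|y|\}\le c_5D,
\]
where $y$ runs over the $D$ conjugates of $x$ over $K$. So at least $D/2$ of
them lie in the compact set
\[
\Omega:=\{y\in X(\CC):\ |y|\le\exp(2c_5)\}.
\]

Let $\phi$ be the endomorphism given by Proposition~\ref{prop:LGO}. It is
defined over $K$, so it kills every conjugate of $x$.
Proposition~\ref{prop:count} with $\varepsilon=1/(2\kappa)$ yields
\[
D/2\le\#(\Omega\cap\ker\phi)\ll(1+\|\phi\|)^{1/(2\kappa)}\ll D^{1/2}.
\]
Thus the points of $\Sigma\cap U$ have bounded degree as well as bounded
height. By Northcott's theorem there are only finitely many of them.\qed

\begin{thebibliography}{99}

\bibitem{BC} F.~Barroero and L.~Capuano, \emph{Unlikely intersections in
families of abelian varieties and the polynomial Pell equation}, Proc. Lond.
Math. Soc. \textbf{120} (2020), 192--219.

\bibitem{BCGT} F.~Barroero, L.~Capuano, T.~Ge and F.~Tropeano,
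\emph{Degeneracy loci and unlikely intersections in abelian schemes},
arXiv:2610.06518.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a
curve with algebraic subgroups of multiplicative groups}, Int. Math. Res.
Not. (1999), 1119--1140.

\bibitem{DO} G.~A.~Dill and N.~Ottolini, \emph{On the Zilber--Pink conjecture
for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem{DGH} V.~Dimitrov, Z.~Gao and P.~Habegger, \emph{Uniformity in
Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{vdDM} L.~van den Dries and C.~Miller, \emph{Geometric categories and
o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983),
349--366.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian
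varieties}, Springer, 1990.

\bibitem{GaoB} Z.~Gao, \emph{Generic rank of Betti map and unlikely
intersections}, Compos. Math. \textbf{156} (2020), 2469--2509.

\bibitem{GaoAS} Z.~Gao, \emph{Mixed Ax--Schanuel for the universal abelian
varieties and some applications}, Compos. Math. \textbf{156} (2020),
2263--2297.

\bibitem{GH} Z.~Gao and P.~Habegger, \emph{The relative Manin--Mumford
conjecture}, arXiv:2303.05045.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Nombre de petits points sur
une vari\'et\'e ab\'elienne}, J. Inst. Math. Jussieu (2025).

\bibitem{Ge} T.~Ge, \emph{Intersecting subvarieties of abelian schemes with
group subschemes I}, arXiv:2411.16108.

\bibitem{Hab} P.~Habegger, \emph{Intersecting subvarieties of abelian
varieties with algebraic subgroups of complementary dimension}, Invent. Math.
\textbf{176} (2009), 405--447.

\bibitem{HP} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical
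intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{Mas} D.~Masser, \emph{Small values of the quadratic part of the
N\'eron--Tate height on an abelian variety}, Compos. Math. \textbf{53}
(1984), 153--170.

\bibitem{MZ} D.~Masser and U.~Zannier, \emph{Torsion points on families of
squares of elliptic curves}, Math. Ann. \textbf{352} (2012), 453--484.

\bibitem{PW} J.~Pila and A.~J.~Wilkie, \emph{The rational points of a
definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{PZ} J.~Pila and U.~Zannier, \emph{Rational points in periodic
analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl.
\textbf{19} (2008), 149--162.

\bibitem{Pink} R.~Pink, \emph{A common generalization of the conjectures of
Andr\'e--Oort, Manin--Mumford, and Mordell--Lang}, preprint, 2005.

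\bibitem{Sil} J.~H.~Silverman, \emph{Heights and the specialization map for
families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983),
197--211.

\bibitem{Via} E.~Viada, \emph{The intersection of a curve with a union of
translated codimension-two subgroups in a power of an elliptic curve},
Algebra Number Theory \textbf{2} (2008), 249--298.

\bibitem{Zil} B.~Zilber, \emph{Exponential sums equations and the Schanuel
conjecture}, J. Lond. Math. Soc. \textbf{65} (2002), 27--44.

\end{thebibliography}

\end{document}
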